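# Effective field theory of magnetogenesis: the exact limit set by causality, weak coupling and backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-scale magnetic fields may have been generated in the early Universe, and many proposed mechanisms are described by one quadratic effective field theory (EFT) of the photon. Broken conformal invariance and causal propagation have been proposed as necessary conditions in this EFT, but they do not say how large a field can be produced. We determine this maximum for arbitrary time-dependent couplings. Let a parity-even, weakly coupled, subluminal model act for a conformal time $\tau$, until the scale factor is $a_f$, and let its energy stay below a fraction $\xi$ of the background. Then, up to explicit vacuum terms, the present spectrum obeys $\mathcal P_B\le 6\xi\chi^2\Phi(k\tau)M_{\rm Pl}^2k^2a_f^2/a_0^4$. Here $\Phi$ is an explicit Bessel integral, equal to $(k\tau)^4/16$ at small argument, and $\chi$ depends only on the expansion history, with $\chi=4/9$ in de Sitter space. We construct luminal models that attain the bound asymptotically, so the condition is both necessary and sufficient. For $k\tau\ll1$ it improves the Green–Kobayashi bound by four powers of $k\tau$. With a parity-violating coupling, the upper bound holds with $\chi$ replaced by 1.

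## 1 Introduction

Gamma-ray observations of blazars indicate fields of at least about $10^{-15}$ G in intergalactic voids [1]. A primordial origin is attractive, but Maxwell theory is conformally invariant and the expansion does not amplify its vacuum fluctuations. One therefore couples the photon to curvature or to scalar fields [2]. Such models tend either to become strongly coupled or to produce electric fields that disturb the background [3].

Effective descriptions treat these models together [4, 5]. Kushwaha, Naskar, Nandi and Shankaranarayanan [5] reduced the quadratic action to two functions of time. Using a second-order expansion in $H/\Lambda$, with $\Lambda$ the cutoff, they argued that causal propagation must be required along with broken conformal invariance. Their analysis gives no sufficient condition for a prescribed field strength, and it leaves helical fields to future work.

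The standard model-independent limit is that of Green and Kobayashi [6], which strengthened Ref. [7] and remains the benchmark in recent work [8]. Up to factors of order one, it reads

$$\mathcal P_B(k)\lesssim 3M_{\rm Pl}^2\,k^2a_f^2/a_0^4 .\tag{1.1}$$

Related limits cover reheating [9] and peaked spectra [10]. The derivation of Eq. (1.1) treats each wavenumber separately. It makes no use of causality, and it assumes that the spectrum has no narrow features. Causality is known to make spectra blue on large scales [11], and blue tails appear in models whose coupling is switched on late [12]. To our knowledge, the largest amplitude compatible with causality has not been determined.

In this work we determine it, without expanding in $H/\Lambda$. Three steps are involved. Causality makes the electric amplitude a band-limited function of wavenumber, so the total energy controls every single mode. Positivity of the gradient term then limits how much electric field can be converted into magnetic field. Finally, an explicit family of couplings saturates both limits together.

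We rely on several known ideas. The integration of Faraday's law is taken from Refs. [6, 7]. Analyticity in momentum is a standard expression of microcausality [13], and of compact support in Dirac scattering [14]. Lemma 1 is a classical reproducing-kernel inequality [15], and Appendix B uses the Szegő recursion [16]. Ageeva and Stepanov [17] recently obtained a sharp finite-duration bound of a different kind, a lower bound on a logarithmic moment of graviton production.

Section 2 sets up the EFT. Section 3 derives the bound and states its optimality. Section 4 revisits the vector Galileon model, and Section 5 concludes. Two appendices contain the remaining proofs.

We use the metric $ds^2=a^2(d\eta^2-d\mathbf x^2)$, Heaviside–Lorentz units with $\hbar=1$, and the reduced Planck mass $M_{\rm Pl}$. A prime denotes $d/d\eta$, so that $a'=a^2H$.

## 2 EFT action of magnetogenesis

In Coulomb gauge we consider

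$$\mathcal S=\frac12\int d\eta\,d^3x\left[f_1\mathbf A'^2-f_2(\nabla\times\mathbf A)^2+2\theta\,\mathbf A'\cdot\nabla\times\mathbf A\right].\tag{2.1}$$

The couplings are arbitrary $C^2$ functions of $\eta$ with $f_1,f_2>0$, and Maxwell theory is $f_1=f_2=1$. For $\theta=0$, which we call the parity-even case, this is the action of Ref. [5]. Define

$$c=\sqrt{f_2/f_1},\qquad Z=\sqrt{f_1f_2}.$$

We take $Z=Z_i$ and $\theta$ to be constant before a time $\eta_i$, with the field in its vacuum. At $\eta_f=\eta_i+\tau$ the Universe becomes conducting, and afterwards $a^4\mathcal P_B$ is conserved. The time $\eta_f$ may lie after inflation.

Label the two helicities by a signed wavenumber $p=\pm k$. The mode equation $(f_1A')'+(f_2p^2+\theta'p)A=0$ is equivalent to

$$b'=-\frac{ip}{f_1}\,d,\qquad d'=-i(pf_2+\theta')\,b,\qquad b(\eta_i)=Z_i^{-1/2},\quad d(\eta_i)=Z_i^{1/2}.\tag{2.2}$$

The normalised mode function is $b/\sqrt{2k}$ for $p=k$, and its complex conjugate for $p=-k$. Writing $|F|_k^2=\frac12(|F(k)|^2+|F(-k)|^2)$, the contribution to $\langle B^2\rangle$ per logarithmic interval is

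$$\mathcal P_B=\frac{k^4}{2\pi^2a^4}\,|b|_k^2 .\tag{2.3}$$

Introduce Bogoliubov coefficients through $\alpha+\beta=\sqrt Z\,b$ and $\alpha-\beta=d/\sqrt Z$. They start from $(1,0)$ and satisfy

$$\alpha'=-i\Big(cp+\frac{\theta'}{2Z}\Big)\alpha+q\beta,\qquad \beta'=i\Big(cp+\frac{\theta'}{2Z}\Big)\beta+\bar q\alpha,\qquad q=\frac{Z'-i\theta'}{2Z}.\tag{2.4}$$

For real $p$ we have $|\alpha|^2-|\beta|^2=1$. A mode has comoving energy $ck(N+\frac12)$, where $N=|\beta|^2$. If $Z$ and $\theta$ are constant, no photons are produced, however $c$ varies.

The solutions are entire functions of $p$, and Grönwall's inequality gives

$$|\alpha|+|\beta|\le\exp\int_{\eta_i}^{\eta}\big(c\,|{\rm Im}\,p|+|q|\big)\,d\tilde\eta .\tag{2.5}$$

Hence for $c\le1$ they have exponential type at most $\tau$. This is how causality will enter.

We call a model *admissible* if the following hold for $\eta_i\le\eta\le\eta_f$.

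1. **Causality:** $c\le1$.
2. **Weak coupling:** $f_1\ge1$ and $Z_i\ge1$.
3. **Small backreaction:**

$$U(\eta)\equiv\frac{c}{2\pi^2}\int_{\{N>1\}}|p|^3N\,dp\;\le\;3\xi M_{\rm Pl}^2\,a'^2 .\tag{2.6}$$

The right side of Eq. (2.6) is $\xi a^4$ times the background density. The left side counts only modes with occupation number above one, so no ultraviolet subtraction is needed. Counting more modes would only make the condition stricter. As in Ref. [6], we constrain the canonical energy of the field and do not allow it to be cancelled by other terms.

For the background, we assume that $a\to0$ as $\eta\to-\infty$ and that $a'$ is continuous, positive and non-decreasing. The last condition means that the equation of state obeys $w\le1/3$.

## 3 Optimal magnetic power spectrum from the EFT action

### 3.1 The upper bound

Define

$$\Phi_\nu(x)=\int_0^xJ_\nu(y)^2\,y\,dy,\qquad \Phi=\max(\Phi_1,\Phi_2).$$

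The function $\Phi$ is increasing and satisfies $\Phi\le x^4/16$. It behaves as $x^4/16$ for small $x$ and as $x/\pi$ for large $x$.

The background enters through one number,

$$\chi=\sup_{P>0}\frac1{a_f}\int_0^{a_f}\min\Big(\frac{P}{a'},\frac{a'}{P}\Big)\,da\;\le1 .\tag{3.1}$$

If the last phase has constant $w$ and lasts many e-folds, then $a'\propto a^s$ with $s=(1-3w)/2$. The maximum occurs when $P$ equals $a'$ at $a/a_f=[(1+s)/2]^{1/(1-s)}$, and

$$\chi=\left[\frac{3(1-w)}4\right]^{(1-3w)/(1+3w)} .\tag{3.2}$$

This gives $\chi=4/9$, $3/4$ and $1$ for $w=-1$, $0$ and $1/3$.

We need the following inequality, proved in Appendix A. Write $\|F\|^2=\frac12\int_{\mathbb R}|p|^3|F|^2dp$.

**Lemma 1.** *If $F$ is entire of exponential type at most $R$, then $k^4|F|_k^2\le\Phi(kR)\|F\|^2$. Equality can be approached by real Schwartz functions that are even or odd and have type less than $R$.*

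**Theorem 1.** *For every admissible parity-even model, every $k>0$ and every $0<\delta\le1/k$,*

$$a_f^2\sqrt{\mathcal P_B(k,\eta_f)}\le\frac{k^2}{\sqrt2\,\pi}+\sqrt2\,kK\left(\sqrt{3\xi}\,\chi M_{\rm Pl}a_f+\frac{8\tau}{\delta^2}\right),\qquad K=\frac{\sqrt{\Phi(k\tau+k\delta)}}{1-k^2\delta^2/18}.\tag{3.3}$$

*For arbitrary $\theta(\eta)$, the same bound holds with $\chi$ replaced by 1.*

*Proof.* We first bound the electric amplitude of a single mode. Since $|\alpha-\beta|\le\sqrt{N+1}+\sqrt N$ and $c\le1$, for real $p$ we have

$$\frac{|d|}{\sqrt{f_1}}=\sqrt c\,|\alpha-\beta|\le2\sqrt{cN}\;\mathbf 1_{\{N>1\}}+3 .\tag{3.4}$$

Let $m(p)=[\sin(\delta p/3)/(\delta p/3)]^3$. It has type $\delta$, and it satisfies $|m|\le1$ and $m(k)\ge1-k^2\delta^2/18$. The estimate $\int_0^\infty y^{-3}\sin^6y\,dy\le3/4$ gives $\|m\|<8/\delta^2$.

By Eq. (2.5), the function $md/\sqrt{f_1}$ has type at most $\tau+\delta$. By Eq. (3.4), its norm is at most $2\pi\sqrt U+24/\delta^2$. Lemma 1 and Eq. (2.6) therefore give

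$$\frac{k^2|d|_k}{2\pi\sqrt{f_1}}\le g(\eta)\equiv K\left(\sqrt{3\xi}\,M_{\rm Pl}\,a'+\frac4{\delta^2}\right).\tag{3.5}$$

The first equation in (2.2) implies $|b(\eta_f)|_k\le1+k\int|d|_k\,d\eta/f_1$. Using $f_1\ge1$ and $\int a'd\eta\le a_f$, we obtain Eq. (3.3) with $\chi$ replaced by 1.

Now let $\theta=0$. The solution at $-k$ is the complex conjugate of the solution at $k$, so it is enough to consider $p=k$. Choose a constant phase with $e^{i\varphi}b(\eta_f)>0$, and set

$$X=\frac{k^2}{2\pi}{\rm Re}\,(e^{i\varphi}b),\qquad Y=\frac{k^2}{2\pi}{\rm Re}\,(-ie^{i\varphi}d).$$

Then $a_f^2\sqrt{\mathcal P_B}=\sqrt2\,X(\eta_f)$, and

$$X'=kY/f_1,\qquad Y'=-kf_2X,\qquad Y^2\le f_1g^2 .\tag{3.6}$$

Let $\eta_*$ be the last zero of $X$, or $\eta_i$ if there is none. In either case $X(\eta_*)\le k^2/2\pi$. After $\eta_*$ we have $X>0$, so $Y$ decreases while $g$ does not. If $Y(\eta_*)\le0$, then $X$ decreases and we are done.

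Otherwise there is a constant $P>0$ such that, at each later time, either $Y\ge P\ge g$ or $Y\le P\le g$. Take $P$ to be the value at which $Y$ and $g$ cross, or an endpoint value of $Y$ if they do not cross. In the first case, $Y/f_1\le g^2/Y\le g^2/P$. In the second case, $Y/f_1\le P$, because $f_1\ge1$. Thus

$$X(\eta_f)\le\frac{k^2}{2\pi}+k\int_{\eta_*}^{\eta_f}\min\Big(P,\frac{g^2}P\Big)d\eta .\tag{3.7}$$

The integrand is 2-Lipschitz in $g$. Dropping the term $4K/\delta^2$ from $g$ therefore changes the integral by at most $8K\tau/\delta^2$. After rescaling $P$, what remains is at most $K\sqrt{3\xi}\,M_{\rm Pl}\,\chi a_f$ by Eq. (3.1). ∎

The first term in Eq. (3.3) is the Maxwell vacuum amplitude, about $5\times10^{-58}$ G today at $1\,{\rm Mpc}^{-1}$. The last term is independent of $M_{\rm Pl}$. For $k\tau\le1$ and $\delta=\varepsilon\tau$, its size relative to the main term is of order $(H_f/M_{\rm Pl})/(\sqrt\xi\,\varepsilon^2a_fH_f\tau)$.

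### 3.2 The bound is attained

Let $\mathcal B$ be the supremum of

$$\frac{a_f^2\sqrt{\mathcal P_B(k,\eta_f)}}{\sqrt{6\xi}\,M_{\rm Pl}\,k\,a_f}$$

over admissible parity-even models. We consider the limit $M_{\rm Pl}\to\infty$ at fixed $a(\eta)$, $k$, $\tau$ and $\xi$, which is the limit $H/M_{\rm Pl}\to0$.

**Theorem 2.** *For every $0<\Delta<\min(\tau,1/k)$,*

$$(1-k\Delta)\left(\chi-\frac{a(\eta_f-\Delta)}{a_f}\right)\sqrt{\Phi(k\tau-k\Delta)}\;\le\;\liminf\mathcal B\;\le\;\limsup\mathcal B\;\le\;\chi\sqrt{\Phi(k\tau)} .\tag{3.8}$$

*The lower bound holds already for models with $f_1=f_2\ge1$ that reduce to Maxwell theory at $\eta_f$.*

The upper bound follows from Theorem 1 by taking $M_{\rm Pl}\to\infty$ and then $\delta\to0$. The lower bound is proved in Appendix B.

Now let $\tau$ and $1/k$ both become large compared with $1/(a_fH_f)$, and take $\Delta^2=\min(\tau,1/k)/(a_fH_f)$. The ratio of the two ends of Eq. (3.8) then tends to one, uniformly in $k\tau$. The largest attainable present-day spectrum is therefore

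$$\boxed{\;\mathcal P_B^{\max}(k)\simeq6\,\xi\,\chi^2\,\Phi(k\tau)\,\frac{M_{\rm Pl}^2\,k^2a_f^2}{a_0^4}\;}\tag{3.9}$$

This is our main result. In this regime, an admissible parity-even model can reach a given amplitude at $k$ if the amplitude lies below Eq. (3.9), and none can if it lies above. Five comments are in order.

First, for $k\tau\ll1$ the result is smaller than Eq. (1.1) by the factor $\xi\chi^2(k\tau)^4/8$. In de Sitter space,

$$\mathcal P_B^{\max}\simeq\frac2{27}\,\xi\,\frac{M_{\rm Pl}^2\,a_f^2\,k^6\tau^4}{a_0^4}.\tag{3.10}$$

Second, for $k\tau\gg1$ we have $\Phi\simeq k\tau/\pi$, and Eq. (1.1) can be exceeded. This is the narrow-feature loophole noted in Ref. [6], and Eq. (3.9) gives its exact size. One may close it, as was done there, by also requiring the electric energy per logarithmic interval at $k$ to be at most a fraction $\xi$ of the background. Then Eq. (3.5) also holds with $g=\sqrt{3\xi}M_{\rm Pl}a'$, and the optimum is Eq. (3.9) with $\Phi$ replaced by $\min(\Phi,1)$; attainment is shown in Appendix B.4. For long durations in de Sitter space, the exact coefficient in Eq. (1.1) is thus $32\xi/27$.

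Third, the role of causality can be quantified. Suppose that speeds up to $\bar c>1$ are allowed. The type in Eq. (2.5) becomes $\bar c\tau$, and the constant in Eq. (3.4) becomes $3\sqrt{\bar c}$. Equation (3.9) then holds with $\Phi(\bar ck\tau)$, and it is again attained (Appendix B.4). For $\bar ck\tau\ll1$, superluminal propagation raises the maximal field strength by exactly $\bar c^{\,2}$.

Fourth, the couplings need not be exactly constant before $\eta_i$. If $L=\int_{-\infty}^{\eta_i}|q|\,d\eta$ is finite, the covariance matrix of each mode at $\eta_i$ lies between $e^{-2L}$ and $e^{2L}$ times that of the vacuum. Hence $|b|$ and $|d|$ always stay within a factor $e^L$ of the solution of Eq. (2.2), and Eq. (3.3) holds with an overall factor $e^{2L}$. An earlier slow drift with $L\ll1$ therefore has little effect.

Fifth, parity-even models with $Z_i=1$ obey a stronger bound. In that case $d=1$ at $p=0$ for all times. Apply Appendix A to $m(d-1)$, whose even part is divisible by $p^2$. In the leading term of Eq. (3.3), $\Phi$ is then replaced by $\max(\Phi_2,\Phi_3)\le(k\tau)^6/384$. We do not claim that this variant is attained.

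### 3.3 Estimate of the magnetic field strength

Take $\eta_f$ to be the time of reheating, at temperature $T_{\rm reh}$ with $g_*$ relativistic species. Entropy conservation gives $a_f/a_0=(3.91/g_*)^{1/3}T_0/T_{\rm reh}$, so that

$$\sqrt{\mathcal P_B}\lesssim1.5\times10^{-13}\,{\rm G}\;\chi\sqrt{\xi\,\Phi(k\tau)}\left(\frac{k/a_0}{{\rm Mpc}^{-1}}\right)\left(\frac{\rm GeV}{T_{\rm reh}}\right)\left(\frac{106.75}{g_*}\right)^{1/3}.\tag{3.11}$$

Consider the most favourable case, with $T_{\rm reh}=5$ MeV, $g_*=10.75$ and $\xi=\chi=1$. At $1\,{\rm Mpc}^{-1}$ the prefactor is about $6.5\times10^{-11}$ G. A field of $10^{-15}$ G then requires $a_0\tau\gtrsim8$ kpc, whereas the comoving Hubble radius at reheating is about 17 pc.

If the couplings begin to vary only after inflation, with $w\ge0$, then $\tau\le2/(a_fH_f)$. This gives $\sqrt{\mathcal P_B}\lesssim2\times10^{-20}$ G, more than nine orders of magnitude below the limit obtained without causality. The conclusion also holds for helical models.

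## 4 Example: vector Galileon model

The example studied in Ref. [5] has

$$f_1=1-j,\qquad f_2=1-j(1-\epsilon_1),\qquad j=4DH^2<1,$$

where $D$ is the coupling constant and $\epsilon_1=-\dot H/H^2$. For $\epsilon_1>0$ it is subluminal exactly when $j\le0$. Reference [5] found a large field only on the superluminal branch, as $j\to1$.

This behaviour follows from Eq. (2.2). For $\theta=0$, the quantity $Q=|d|^2+Z^2|b|^2$ obeys

$$Q'=2ZZ'|b|^2 .\tag{4.1}$$

On the causal branch, suppose that $\epsilon_1\in[0,1]$ is non-decreasing. Then $Z\ge1$ is non-increasing, so $Q\le2Z_i$ and

$$|b|^2\le2(1+|j_i|).$$

For $|j_i|\le1$, the spectrum during inflation exceeds the Maxwell vacuum spectrum by at most a factor of four. This estimate needs no backreaction condition.

On the other branch, constant $Z$ gives $|b|^2=1/Z=1/[c(1-j)]$, which is the enhancement factor found in Ref. [5]. It arises because $Z$ and $f_1$ become small. That branch therefore violates weak coupling as well as causality, and its gain differs from the factor $\bar c^{\,2}$ available to weakly coupled superluminal models.

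## 5 Conclusions and discussions

We have obtained a quantitative necessary and sufficient condition for magnetogenesis in the parity-even quadratic EFT. Causality supplies the factor $\Phi(k\tau)$ in Eq. (3.9). Weak coupling and the absence of a gradient instability supply the factor $\chi^2$. The upper bound is valid for all admissible couplings, with explicit error terms, and models of the form $I^2F_{\mu\nu}F^{\mu\nu}$ attain it.

The result has a definite scope. Attainment is asymptotic: we take $H/M_{\rm Pl}\to0$ first and then take $\tau$ and $1/k$ large, and we have not estimated the rate of convergence in the first limit. The extremal couplings are tuned functions of time, not low-order polynomials in $H/\Lambda$. We have treated a linear field on a fixed background, without charged currents before $\eta_f$ or an inverse cascade afterwards.

Two questions remain open. When $\tau$ is comparable to the final Hubble radius, the two ends of Eq. (3.8) do not meet. When parity is violated, the optimal constant lies between $\chi$ and 1, and we have determined it only in the radiation-like case $\chi=1$.

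## Appendix A: Proof of Lemma 1

We may assume $\|F\|<\infty$. Suppose first that $F(p)=p^{\nu-1}G(p)$, with $\nu\ge1$ an integer and $G$ even and entire of type at most $R$.

The function $G$ is square integrable on the real line, so $|G(z)|\le Ce^{R|{\rm Im}\,z|}$. The radial function $G(|\mathbf p|)$ belongs to $L^2(\mathbb R^{2\nu+2})$. It extends to an entire function bounded by $Ce^{R|{\rm Im}\,\mathbf p|}$. By the Paley–Wiener theorem [18], its Fourier transform is supported in the ball of radius $R$. Written as a Hankel transform, this says

$$pF(p)=\int_0^RJ_\nu(pr)\,u(r)\,r\,dr,\qquad\|F\|^2=\int_0^R|u|^2r\,dr .$$

The Cauchy–Schwarz inequality gives $k^4|F(k)|^2\le\Phi_\nu(kR)\|F\|^2$.

For a general $F$, both $|F|_k^2$ and $\|F\|^2$ are sums of the contributions of the even and odd parts. These parts correspond to $\nu=1$ and $\nu=2$, which proves the inequality.

To approach equality, choose $\nu\in\{1,2\}$ with $\Phi_\nu(kR)=\Phi(kR)$. Take a real $u\in C_c^\infty(0,R)$ close to $J_\nu(kr)$ in $L^2(r\,dr)$. The corresponding $F$ has the stated properties. ∎

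## Appendix B: Construction of the extremal models

Set $f_1=f_2=Z$ and $\theta=0$, so that $q=Z'/2Z$ is real. Put $\eta_1=\eta_f-\Delta$ and $R=\tau-\Delta$. A subscript 1 denotes a value at $\eta_1$.

Write $\mathcal N=|\alpha|^2+|\beta|^2=2N+1$, so that $Q=2Z\mathcal N$. The stage before $\eta_1$ will shape the electric spectrum at very large $Z$. The stage after $\eta_1$ will lower $Z$ to 1.

### B.1 Two estimates

**(a)** While $Z$ is non-increasing, so is $Q$. This is Eq. (4.1).

**(b)** If $q(\eta_0)=0$ and $\int_{\eta_0}^\eta|q'|\le p/10$, then $\mathcal N(\eta)\le\frac54\mathcal N(\eta_0)$.

To prove (b), set $\tilde{\mathcal N}=\mathcal N-(2q/p)\,{\rm Im}(\bar\alpha\beta)$. Equation (2.4) gives $\tilde{\mathcal N}'=-(2q'/p)\,{\rm Im}(\bar\alpha\beta)$. Since $2|\bar\alpha\beta|\le\mathcal N$ and $|q|\le p/10$, we have $\mathcal N\le\frac{10}9\tilde{\mathcal N}$. Grönwall's inequality then gives (b), because $\frac{10}9e^{1/9}<\frac54$.

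### B.2 The late stage

Fix $0<P<a'(\eta_f)$ and $\eta_2\in(\eta_1,\eta_f)$. Choose a smooth non-increasing function

$$z\ge\max(1,P^2/a'^2)$$

that is constant near $\eta_1$ and equal to 1 near $\eta_f$. It can be taken arbitrarily close to this lower bound.

Choose also a non-increasing function $\sigma$. On $[\eta_1,\eta_2]$ it is smooth, equals 1 near $\eta_1$, and vanishes linearly at $\eta_2$. After $\eta_2$ it is zero. For $\lambda\ge1$ set

$$Z=z\,(1+\lambda\sigma^6),\qquad\eta_1\le\eta\le\eta_f .$$

This function is $C^5$, and

$$q=\frac{z'}{2z}+3\sigma'\lambda^{1/6}\,\Gamma(\lambda^{1/6}\sigma),\qquad\Gamma(y)=\frac{y^5}{1+y^6}.$$

We have $|\Gamma|\le C/(1+y)$ and $|d\Gamma/dy|\le C/(1+y)^2$. Since $\sigma$ is monotonic, it follows that

$$10\int_{\eta_1}^\eta|q'|\le\frac{\kappa}{\max(\sigma(\eta),\lambda^{-1/6})},\tag{B.1}$$

where $\kappa$ depends only on $z$ and $\sigma$.

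Let $\omega(p)=\min\big(1,3(\kappa/p)^6\big)$. We claim that, for $p>0$ and $\eta\ge\eta_1$,

$$\mathcal N(p,\eta)\le\frac{\omega(p)\,Q_1(p)}{2Z(\eta)}+\frac54\,\mathcal N_1(p).\tag{B.2}$$

There are three cases.

- If $p\max(\sigma(\eta),\lambda^{-1/6})\ge\kappa$, the claim follows from (b).
- If $p\le\kappa$, it follows from (a).
- Otherwise there is an earlier time at which $\sigma=\kappa/p>\lambda^{-1/6}$. At that time $Z/Z_1\le2(\kappa/p)^6$, and (b) gives $Q\le3(\kappa/p)^6Q_1$. By (a), both this inequality and $Q\le Q_1$ hold at $\eta$.

### B.3 The early stage

**Lemma 2.** *For every $\gamma>0$ there is a smooth positive profile $Z/Z_1$ on $[\eta_i,\eta_1]$, constant near both ends, such that for every $Z_1$,*

$$k^4|d_1(k)|^2\ge(1-\gamma)\,\Phi(kR)\,I,\qquad Q_1(k)\le(1+\gamma)|d_1(k)|^2,\qquad I\equiv\int_0^\infty p^3\omega\,Q_1\,dp .\tag{B.3}$$

*Proof.* The coefficients $\alpha,\beta$ depend only on $Z/Z_1$. Hence $|d_1|^2$, $Q_1$ and $I$ are all proportional to $Z_1$.

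Take a nearly extremal $F$ from Lemma 1, of type $R_0<R$, and define

$$W_h(p)=h+\sum_{l\in\mathbb Z}F(p+l\pi/h)^2 .$$

By Poisson summation, $W_h$ is an even, strictly positive trigonometric polynomial in $\zeta=e^{2iph}$, of degree $n\le R_0/h$. Clearly $W_h(k)\ge F(k)^2$.

The weight $|p|^3\omega(|p|)$ is $O((1+|p|)^{-3})$, and so is its convolution with $F^2$. The terms with $l\ne0$ therefore contribute $O(h^3)$ to the weighted integral of $W_h$, and

$$\int_0^\infty p^3\omega\,W_h\,dp\le\|F\|^2+O(h).\tag{B.4}$$

Fix $h$ small. By the Fejér–Riesz theorem [16], $W_h=|\Pi_n(\zeta)|^2$ for a real polynomial $\Pi_n$ of degree at most $n$ with no zeros in $|\zeta|\le1$.

We next realise $\Pi_n$ by a step profile. A layer of constant $Z$ and duration $h$ acts on $(\alpha,\beta)^T$ by $D_h$, and a jump $Z\to e^{2r}Z$ acts by $B(r)$, where

$$D_h=\begin{pmatrix}e^{-iph}&0\\0&e^{iph}\end{pmatrix},\qquad B(r)=\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix}.$$

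Write $\Pi_l^*(\zeta)=\zeta^l\Pi_l(1/\zeta)$. Starting from $l=n$, define

$$\Pi_{l-1}=\cosh r_l\;\Pi_l+\sinh r_l\;\Pi_l^*,$$

with $r_l$ chosen to cancel the coefficient of $\zeta^l$. This is possible because that coefficient of $\Pi_l$ is smaller in modulus than the constant term. By Rouché's theorem, $\Pi_{l-1}$ again has no zeros in $|\zeta|\le1$. The process ends with a constant $\Pi_0\ne0$.

The recursion is equivalent to

$$(\Pi_{l-1},-\Pi_{l-1}^*)\,D_hB(r_l)=e^{-iph}\,(\Pi_l,-\Pi_l^*).$$

The profile with transfer matrix $D_hB(r_1)\cdots D_hB(r_n)$ therefore produces $|\alpha-\beta|^2=W_h/\Pi_0^2$. Its duration is $nh<R$, and we place it so that it ends at $\eta_1$.

Add a final downward jump of $Z$ by a factor $\mu$. It multiplies $|\alpha-\beta|^2$ by $\mu$ and divides $|\alpha+\beta|^2$ by $\mu$. Both functions are continuous and periodic, and the first is positive. Hence $Q_1/|d_1|^2\to1$ uniformly in $p$ as $\mu\to\infty$. Together with Eq. (B.4), this gives Eq. (B.3) with strict inequalities, provided that $F$ is close enough to extremal, $h$ is small and $\mu$ is large.

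Finally, replace each jump by a narrow smooth monotonic ramp, with the last one ending just before $\eta_1$. As the ramps shrink, the transfer matrix converges for each $p$. It stays uniformly bounded by Eq. (2.5). Dominated convergence then preserves Eq. (B.3). ∎

### B.4 Admissibility and the final field

Join the two stages, with $Z_1=z(\eta_1)(1+\lambda)$, and fix $\lambda$ by

$$I=(1-\gamma)\,12\pi^2\xi M_{\rm Pl}^2P^2 .\tag{B.5}$$

Then $\lambda$ grows as $M_{\rm Pl}^2$. The model is luminal, and for large $\lambda$ it has $Z\ge1$ throughout.

Apply (b) from $\eta_i$, using Eq. (B.1). All modes with $p>C\lambda^{1/6}$ have $N\le1/8$ at all times, so they do not contribute to $U$. Before $\eta_1$, the value of $U$ is finite and independent of $\lambda$. After $\eta_1$, we use Eq. (B.2), the inequality $N\le\mathcal N/2$ and the boundedness of $\mathcal N_1$ to obtain

$$U\le\frac{I}{4\pi^2Z}+O(\lambda^{2/3})\le(1-\gamma)\,3\xi M_{\rm Pl}^2a'^2+O(M_{\rm Pl}^{4/3}).$$

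The model is therefore admissible for large $M_{\rm Pl}$. This estimate counts every mode with $p\le C\lambda^{1/6}$, including those with $N\le1$.

It remains to compute the field at $p=k$. By (a), $Z|b|\le\sqrt{Q_1}$ after $\eta_1$, so Eq. (2.2) gives $|d-d_1|\le k\Delta\sqrt{Q_1}$. Integrating the equation for $b$,

$$|b(\eta_f)|\ge k|d_1|\big(1-k\Delta\sqrt{1+\gamma}\big)\int_{\eta_2}^{\eta_f}\frac{d\eta}z-|b_1|,$$

where $\gamma$ is small enough for the bracket to be positive, and $|b_1|=O(\lambda^{-1/2})$. Equations (2.3), (B.3) and (B.5) now give

$$\liminf\mathcal B\ge(1-\gamma)\big(1-k\Delta\sqrt{1+\gamma}\big)\sqrt{\Phi(kR)}\;\frac P{a_f}\int_{\eta_2}^{\eta_f}\frac{d\eta}z .$$

Let $\gamma\to0$, $\eta_2\to\eta_1$ and $z\to\max(1,P^2/a'^2)$. The last factor tends to

$$\frac1{a_f}\int_{a_1}^{a_f}\min\Big(\frac P{a'},\frac{a'}P\Big)\,da .$$

Values $P\ge a'(\eta_f)$ do not increase the supremum of this expression. The integrand is at most 1, so the supremum is at least $\chi-a_1/a_f$. This proves Theorem 2. ∎

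The two variants in Section 3.2 need only small changes.

- To impose the extra limit on the electric energy at $k$, replace $I$ in Eq. (B.5) by $\max(I,k^4Q_1(k))$. The extra limit then follows from (a), and Eq. (B.3) gives the lower bound with $\min(\Phi,1)$.
- To allow $c\le\bar c$, run the early stage at speed $\bar c$ and return to $c=1$ at constant $Z$. Equation (2.4) depends on $c$ only through the time variable $\int c\,d\eta$, so this replaces $R$ by $\bar cR$.
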